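\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cH}{\mathcal H}
\newcommand{\bV}{\mathbb V}
\newcommand{\bH}{\mathbb H}
\newcommand{\sT}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\FSop}{\mathbf{FS}^{\mathrm{op}}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

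\title[Syzygies in the homology of Deligne--Mumford compactifications]{Generators and syzygies in the homology of Deligne--Mumford compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For fixed $g$ and $i$, the groups $H_i(\Mb_{g,n},\Q)$ form a finitely generated $\FSop$ module. We determine its degree of generation exactly, for every genus $g$ and every $i\geq 1$. For even $i$ we also determine the top degree of each term of its minimal projective resolution. Apart from one family of projective modules, the $p$th term has top degree $3i/2+1-\min(g,2)+p$. For odd $i$ we determine the top degrees of the higher syzygies to within $2$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a genus $g$ and a homological degree $i\geq1$. Tosteson \cite{Tos} showed that for large $n$ the group $H_i(\Mb_{g,n},\Q)$ is spanned by classes coming from moduli spaces with fewer marked points, and asked for the optimal bound. We find it for all $g$ and $i$, and we study the relations and higher syzygies among the generators.

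Define $d(g,i)$ by the following table, in which $k\geq1$.
\[
\begin{array}{l|cccc}
 & g=0 & g=1 & g=2 & g\geq3\\ \hline
i=2k & 3k+1 & 3k & 3k-1 & 3k-1\\
i=11 & - & 11 & - & -\\
i=13 & - & 12 & 12 & 12\\
i=13+2k & - & 3k+12 & 3k+11 & 3k+10
\end{array}
\]
For the pairs without an entry, $H_i(\Mb_{g,n},\Q)$ is known to vanish for all $n$ (see \S\ref{prelim}). We exclude these pairs throughout. Let $D_S\subset\Mb_{g,n}$ be the divisor of curves with a rational tail carrying exactly the markings in $S$. Our main result has the following concrete consequence.

\begin{thm}\label{concrete}
The restriction map
\[
H^i(\Mb_{g,n},\Q)\to\bigoplus_{a<b}H^i(D_{\{a,b\}},\Q)
\]
is injective for all $n>d(g,i)$, and it is not injective for $n=d(g,i)$.
\end{thm}

\subsection{Main Result}
Write $\FS$ for the category whose objects are finite sets and whose morphisms are surjections. A surjection $f:A\to B$ gives a map $\Mb_{g,B}\to\Mb_{g,A}$, which attaches a fixed rational tail marked by $f^{-1}(b)$ at each $b$ with more than one preimage. The induced map $f^*$ on homology does not depend on the tails \cite[\S2]{Tos}. We obtain an $\FSop$ module
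\[
M^g_i:\ A\mapsto H_i(\Mb_{g,A},\Q),
\]
which we take to be zero if $A$ is empty or $(g,A)$ is unstable.

For an $\FSop$ module $V$, let $t_p(V)$ be the largest degree $|A|$ of a generator of the $p$th term of its minimal projective resolution. Thus $t_0$ is the degree of generation and $t_1$ is the degree of the relations.

\begin{thm}\label{main}
Let $d=d(g,i)$.
\begin{enumerate}
\item We have $t_0(M^g_i)=d$.
\item If $i$ is even, then $t_p(M^g_i)=d+p$ for every $p\geq0$, except that $M^g_2$ is projective for $g\geq2$.
\item If $i$ is odd, then $d+p\leq t_p(M^g_i)\leq d+p+2$ for every $p\geq0$.
\end{enumerate}
\end{thm}

\subsection{Stability}
Let $\Res_N$ be restriction to sets of size at most $N$, with left adjoint $\Ind_N$. Let $N(g,i)$ be the least $N$ for which $\Ind_N\Res_NM^g_i\to M^g_i$ is an isomorphism. In \cite{Tos} this number is shown to be finite by Noetherianity, and an effective bound is left as a question.

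\begin{thm}\label{stability}
For even $i$ we have $N(g,i)=\frac32i+2-\min(g,2)$, except that $N(g,2)=2$ for $g\geq2$. For odd $i$ we have $d(g,i)+1\leq N(g,i)\leq d(g,i)+3$.
\end{thm}

\begin{notation}
Coefficients are rational from now on, except when we speak of Hodge types. Moduli spaces are stacks over $\mathbb C$.
\end{notation}

\subsection{Relation to other work}
The main theorem of \cite{Tos} exhibits $M^g_i$ as a subquotient of an extension of modules generated in degree $O(g^2i^2)$. Chang-Lee, Kannan and Tosteson \cite{CKT} obtained the linear bound $g+5i$ for generation, as a case of a theorem on admissible covers. Theorem \ref{main} shows that the true slope in $i$ is $3/2$, and that raising the genus never raises the degree of generation.

We use the action of the hypercommutative operad on $H_*(\Mb_{g,n})$, observed by Kapranov and Manin \cite{KM}, and Getzler's theorem that this operad is Koszul \cite{Get}. The extension of the $\FSop$ action to all maps of finite sets appears in \cite{CLPW2}. Lemma \ref{sign} combines the inductive method of Arbarello and Cornalba \cite{AC} with an argument of Faber and Pandharipande \cite{FP}. In odd degree we rely on the computations of \cite{BFP,CLP1,CLP2,CLPW1}. The group $H^{15}(\Mb_{g,n})$, which is the delicate case for us, is the subject of recent work of Bradford, Iribar L\'opez, Kretschmer and Larson \cite{BIKL}. We do not use their results.

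\subsection{Heuristic for Theorem \ref{main}}
This subsection is not used in the proofs. A moving rational tail with three markings contributes $2$ to $i$ and $3$ to $n$. We will see that classes which do not come from rational tails satisfy $n\leq i+1$. So a generator with as many markings as possible should consist of many such tails, attached to a class of small homological degree. This accounts for the slope $3/2$. The constant term depends on the first few nonzero homology groups of the given parity. Finally, the class of one moving tail has syzygies of every order, and it passes them on to any generator that contains it.

\subsection{Structure of the paper}
Section \ref{algebra} collects facts about $\FSop$ modules, and \S\ref{hycom} compares their syzygies with syzygies over the hypercommutative operad. In \S\ref{prelim} we treat homology in low degrees. In \S\ref{strat} we bound the hypercommutative syzygies using a stratification. The upper bounds of Theorem \ref{main} are proved in \S\ref{syz} and \S\ref{odd}, and the lower bounds in \S\ref{sharp}. We close with questions in \S\ref{questions}.

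\section{Syzygies of $\FSop$ modules}\label{algebra}

Let $V$ be an $\FSop$ module, and write $f_*$ for the transpose of $f^*$. An element of $V$ is \emph{decomposable} if it is a sum of elements $f^*v$ with $f$ not bijective, and \emph{indecomposable} otherwise. We write $\equiv$ for equality modulo decomposables. The quotient by the decomposables is $\Tor_0(V)$, and its derived functor $\Tor_p(V)$ has top degree $t_p(V)$. The \emph{regularity} of $V$ is $\reg V=\sup_p\,(t_p(V)-p)$.

The projective modules are the sums of summands of the modules $P_m=\Q\FS(-,[m])$. Let $\one=P_0\oplus P_1$ be the constant module, and let $V_{\geq m}\subset V$ be the part in degrees $\geq m$. The tensor product
\[
(V\otimes W)(A)=\bigoplus_{A=S\sqcup T}V(S)\otimes W(T)
\]
is exact, and $P_a\otimes P_b=P_{a+b}$.

An $\FSop$ module is a right module over the operad $\Com$. This operad is Koszul, so $\Tor_p(V)$ is the homology of a complex
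\[
K_p(V)(A)=\bigoplus_{\rho}V(\rho)\otimes\bigotimes_{B\in\rho}\ell(B);
\]
see \cite{Fre}. Here $\rho$ runs over the partitions of $A$ into $|A|-p$ blocks, and $\ell$ is the Koszul dual cooperad, with $\ell(B)=\Q$ for a singleton $B$. The differential splits one block in two and applies $f^*$, where $f$ is the resulting surjection of sets of blocks. After choosing bases of the spaces $\ell(B)$, a chain is a list of elements of the spaces $V(\rho)$, which we call its \emph{coefficients}. The form of the differential has two consequences.
\begin{itemize}
\item[(K1)] A cycle with an indecomposable coefficient is not a boundary.
\item[(K2)] Suppose that maps $V(A)\to W(A\sqcup[m])$ are natural for surjections in $A$. Applying them to the coefficients, and adjoining $m$ singleton blocks, takes cycles to cycles.
\end{itemize}

\begin{lem}\label{basic}
\begin{enumerate}
\item $\reg(V\otimes W)\leq\reg V+\reg W$.
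\item For any resolution $F_\bullet\to V$ we have $\reg V\leq\sup_q(\reg F_q-q)$.
\item If $V$ vanishes above degree $m$, then $\reg V\leq m$. For any $V$ we have $\reg V_{\geq m}\leq\max(m,\reg V)$.
\item Let $V\neq0$ be finitely generated and vanish below degree $m\geq 1$. If $\dim V(n)=o(m^n)$, then $t_p(V)\geq m+p$ for all $p$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), tensor the minimal resolutions. For (2), use the hyperhomology spectral sequence. The first claim of (3) is visible in $K_\bullet(V)$, and the second follows by applying it to $V/V_{\geq m}$.

In (4), $K_p(V)$ vanishes below degree $m+p$, so it suffices to show that the minimal resolution is infinite. Its terms are finitely generated by \cite{SS}. If it were finite, then $\sum_n\dim V(n)x^n/n!$ would be a nonzero polynomial in $e^x-1$ that is divisible by $(e^x-1)^m$. Then $\dim V(n)$ would grow at least as fast as a positive multiple of $m^n$.
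\end{proof}

Define a module $V^\sharp$ by $V^\sharp(A)=\bigoplus_{U\subset A}V(U)$, where $f_*$ maps $V(U)^*$ to $V(f(U))^*$ by $(f|_U)_*$.

\begin{lem}\label{induce}
We have $\reg V^\sharp\leq\reg V+1$.
\end{lem}
\begin{proof}
A commutative algebra $R$ defines a module $V_R$ with $V_R(A)^*=R^{\otimes A}$. We have $V_R^\sharp=V_{R^+}$, where $R^+$ is $R$ with a new unit adjoined. Taking $R=\Q^m$ gives $(\one^{\otimes m})^\sharp\cong\one^{\otimes(m+1)}$. As $P_m$ is a summand of $\one^{\otimes m}$, the module $P_m^\sharp$ is projective and generated in degree $\leq m+1$. Now apply the exact functor $\sharp$ to a minimal resolution.
\end{proof}

The \emph{shift} of $V$ is $\Sigma V(A)=V(A\sqcup*)$. Suppose that $V$ extends to a contravariant functor on all maps of nonempty finite sets. Then the inclusion $A\subset A\sqcup *$ gives a map $\pi_*:\Sigma V\to V$. This applies to $M^g_i$ for $i>0$, with injections acting by forgetful maps.

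\begin{lem}\label{shift}
We have $t_p(\Sigma V)\leq t_p(V)$. If $V$ extends as above and $\reg\Sigma V\leq r$ for some $r\geq1$, then $\reg V\leq r$, and $\pi_*$ is surjective on $\Tor_p$ in degree $r+p$.
\end{lem}
\begin{proof}
The functor $\Sigma$ is exact and $\Sigma P_m=(P_m\oplus P_{m-1})^{\oplus m}$, which gives the first claim. For the rest we may ignore the empty set, which is an isolated object. The alternating sums of the maps that forget an added point form a complex $\cdots\to\Sigma^2V\to\Sigma V\to V\to0$. It is exact on each nonempty set $A$, because sending the first added point to a chosen element of $A$ gives a contraction. By Lemma \ref{basic}(2), both $V$ and $\ker\pi_*$ have regularity $\leq r$. In particular $\Tor_{p-1}(\ker\pi_*)$ vanishes in degree $r+p$.
\end{proof}

\section{The Action of the hypercommutative operad}\label{hycom}

The hypercommutative operad is $\cH(A)=H_*(\Mb_{0,A\sqcup*})$, with $\cH(A)=\Q$ for $|A|=1$. We call homological degree \emph{weight}, and keep the word \emph{degree} for the number of markings. The weight $j$ part of $\cH$ is $\cH_0=\Com$ for $j=0$, and $\cH_j=\Sigma M^0_j$ for $j>0$. It vanishes for odd $j$.

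By \cite{Get}, the operad $\cH$ is Koszul. It is generated by the fundamental classes $\mu_r=(a_1,\dots,a_r)$ for $r\geq 2$, which are symmetric and have weight $2r-4$. We abbreviate $(a,b)$ to $ab$. The relations are the WDVV relations
\begin{equation}\label{wdvv}
\sum_{S_1\sqcup S_2=S}((a,b,S_1),c,S_2)=\sum_{S_1\sqcup S_2=S}((a,c,S_1),b,S_2).
\end{equation}
The case $|S|=1$ shows that, modulo decomposables, $w(a,b,c)$ is symmetric in all four letters.

Attaching rational tails makes $M^g=\bigoplus_{j\geq0}M^g_j$ a right $\cH$ module. Any right $\cH$ module $M=\bigoplus_{j\geq 0} M_j$ has a minimal free resolution, with terms $\sT_p(M)\circ\cH$. The space $\sT_p(M)$ is the $p$th homology of the bar complex $M\circ B\cH$, and also of the Koszul complex $M\circ\mathcal K$, where $\mathcal K\subset B\cH$ is the Koszul dual cooperad \cite{Fre}. Put
\[
r_j(M)=\sup\{n-p\ :\ \sT_p(M)\neq0\text{ in weight $j$ and degree $n$}\}.
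\]
We regard $\Com=\cH/\cH_{>0}$ as a right $\cH$ module.

\begin{lem}\label{com}
We have $r_j(\Com)\leq j+1$.
\end{lem}
\begin{proof}
Elements of $\mathcal K$ are combinations of trees decorated by the $\mu_r$. A forest of $m$ such trees, with $n$ leaves, $p$ vertices and total weight $j$, satisfies $n-p=m+j/2$.

Only $\mu_2$ acts nontrivially on $\Com$. Therefore the dual of $\Com\circ\mathcal K$ is the reduced Chevalley--Eilenberg complex of a Lie algebra $\mathfrak g$ in symmetric sequences, and $m$ is the Chevalley--Eilenberg degree. Up to suspension, $\mathfrak g$ is the Koszul dual operad of $\cH$ with its binary bracket. Its weight zero part $\mathfrak g_0$ is the Koszul dual of $\Com$, which is a free Lie algebra. Consider the Hochschild--Serre spectral sequence
\[
H_a(\mathfrak g_0,H_b(\mathfrak g_{>0}))\implies H_{a+b}(\mathfrak g).
\]
A nonzero term has $a\leq1$ because $\mathfrak g_0$ is free. In weight $j$ it has $b\leq j/2$, because $\mathfrak g_{>0}$ has weights $\geq2$. So the homology lies in the range $m\leq j/2+1$.
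\end{proof}

\begin{prop}\label{change}
Let $M$ be a right $\cH$ module.
\begin{enumerate}
\item $\reg\cH_i\leq\frac32i+1$.
\item $\reg M_i\leq\max_j\big(r_j(M)+\frac32(i-j)\big)$, where $j\leq i$ has the parity of $i$. The weight $i$ part of the $\cH$ submodule generated by an element of $M_j(n)$ has $t_0\leq n+\frac32(i-j)$.
\item If $M_{j-2},M_{j-4},\dots$ vanish, then $r_j(M)=\reg M_j$ and
\[
r_{j+2}(M)\leq\max(\reg M_{j+2},\ \reg M_j+2).
\]
\end{enumerate}
\end{prop}
\begin{proof}
The free $\cH$ module on a generator of weight $j$ and degree $n$ has weight $i$ part
\[
\bigoplus_{a_1+\dots+a_n=i-j}\cH_{a_1}\otimes\dots\otimes\cH_{a_n}.
\]
If (1) holds in weights $\leq i-j$, this has regularity $\leq n+\frac32(i-j)$. So (1) implies (2), by Lemma \ref{basic}(2).

We prove (1) by induction, starting from $\cH_0=P_1$. Since $\cH$ is free, Lemma \ref{com} gives $r_j(\cH_{>0})\leq j+2$. The resolution of $\cH_{>0}$ has generators only in weights $j\geq2$, so the argument above needs (1) only in weights less than $i$. It gives
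\[
\reg\cH_i\leq\max_{j\geq2}\big(j+2+\tfrac32(i-j)\big)=\tfrac32i+1.
\]

For (3), let $F_\bullet$ be the minimal resolution of $M$. Its weight $j$ part is the minimal $\FSop$ resolution of $M_j$, which gives the equality. Its weight $j+2$ part has a subcomplex $F'_\bullet$ coming from the generators of weight $j$, and $\reg F'_q\leq r_j(M)+q+3$. The quotient is a minimal complex of projective $\FSop$ modules, generated by $\sT_\bullet(M)_{j+2}$. We get an exact sequence
\[
\Tor_p(M_{j+2})\to\sT_p(M)_{j+2}\to\Tor_{p-1}(F'_\bullet).
\]
The last term, a hyperhomology group, vanishes above degree $r_j(M)+p+2$.
\end{proof}

\section{Preliminaries on homology}\label{prelim}

We use the following known results.
\begin{itemize}
\item[(H1)] For $g\geq2$, a basis of $H^2(\Mb_{g,n})$ consists of the boundary divisors, the classes $\psi_a$ and, if $g\geq3$, the class $\lambda$. For $g=1$, a basis consists of $\lambda$ and the $D_S$, and $\psi_a=\lambda+\sum_{S\ni a}D_S$ \cite{AC}. The groups $H^2$ and $H^4$ are tautological for all $g,n$ \cite{AC,CLP2}.
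\item[(H2)] For odd $j$, the group $H^j(\Mb_{g,n})$ vanishes if $g=0$ or $j\leq9$ \cite{AC,BFP}. The group $H^{11}(\Mb_{g,n})$ vanishes unless $g=1$ and $n\geq11$. In that case it is two copies of the Specht module of shape $(n-10,1^{10})$ \cite{CLP1}.
\item[(H3)] For $j>0$, the quotient $W_jH^j(\cM_{1,n})$ of $H^j(\Mb_{1,n})$ by the Gysin images from the boundary is a sum of copies of the Hodge structure of level one cusp forms of weight $j+1$ \cite{CLP1,CLP2}. So it has types $(j,0)$ and $(0,j)$, and it vanishes for $j=13$.
\item[(H4)] The Gysin map
\[
\bigoplus_{A=S\sqcup T}H^{11}(\Mb_{1,S\sqcup*})\otimes H^0(\Mb_{g-1,T\sqcup\bullet})\to H^{13}(\Mb_{g,A})
\]
is surjective for $g=1$ and bijective for $g\geq2$ \cite[Theorem 1.7 and \S4]{CLPW1}.
\item[(H5)] For $g\geq2$, the group $H^{15}(\Mb_{g,n})$ has only the Hodge types $(13,2)$ and $(2,13)$ \cite[Theorem 1.1]{CLP2}.
\end{itemize}

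\begin{prop}\label{low}
\begin{enumerate}
\item $\cH_2\cong(\one_{\geq3})^\sharp$.
\item $M^1_2\cong P_1\oplus(\one_{\geq2})^\sharp$. In particular $\reg M^1_2\leq3$.
\item For $g\geq2$, the module $M^g_2$ is projective and $t_0(M^g_2)=2$.
\item For $g\geq2$ we have $M^g_{13}\cong\Sigma M^1_{11}\otimes\one$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For $S\subset A$ with $|S|\geq3$, let $x_S\in H^2(\Mb_{0,A\sqcup*})$ be the pullback of $\psi_*$ from $\Mb_{0,S\sqcup*}$. Then $x_S=\psi_*-\sum_{\emptyset\neq R\subset A-S}D_{R\sqcup*}$. These classes are triangular with respect to the basis given by Kapranov's blow-up model \cite{Kap}, so they form a basis. We have $f_*x_S=x_{f(S)}$, read as $0$ if $|f(S)|\leq2$.

(2) For $|S|\geq2$, let $x_S$ be the pullback of $D_S+\lambda$ from $\Mb_{1,S}$. These classes and $\lambda$ form a basis. Again $f_*x_S=x_{f(S)}$, and when $|f(S)|=1$ we get $\lambda-\psi=0$ on $\Mb_{1,1}$.

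(3) Write $\delta_{h,S}=\delta_{g-h,A-S}$ for the separating boundary classes, and put $\delta_{0,\{a\}}=-\psi_a$. Then $f_*\delta_{h,S}$ is $\delta_{h,f(S)}$ if $S$ is a union of fibers of $f$, and is zero otherwise. The classes $\lambda$ and $\delta_{\rm irr}$ are preserved. So on nonempty sets $M^g_2$ is the direct sum of $P_1\otimes\one$ and copies of $P_1$, $\one\otimes\one$ and $\Sym^2\one$.

(4) The gluing maps in (H4) are transverse to the divisors $D_{\{a,b\}}$, so the isomorphism there commutes with the maps $f_*$.
\end{proof}

Let $\bH$ be the local system on $\cM_{h,m}$ given by $H^1$ of the compact curve. Call a variation of Hodge structure \emph{symplectic} if it is a sum of Tate twists of summands of tensor powers of $\bH$. On a product of moduli spaces we allow sums of external products of these. Call a mixed Hodge structure \emph{even} if all its weights are even. The exact sequences and spectral sequences below respect mixed Hodge structures by \cite{Sai}.

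\begin{lem}\label{local}
Let $\bV$ be symplectic of weight $w$.
\begin{enumerate}
\item $H^0(\cM_{h,m},\bV)$ is even, and $H^1(\cM_{h,m},\bV)$ is even for $h\geq2$.
\item The only possible odd weight of $H^1(\cM_{1,1},\bV)$ is $w+1$. It does not occur for $\bV=\Sym^{12}\bH$.
\item For $h\geq3$, the only possible odd weight of $H^2(\cM_h,\bV)$ is $w+2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Odd tensor powers of $\bH$ have no invariants, which settles $H^0$. By the Leray spectral sequence, the claim for $H^1$ then reduces to $m=0$. For $h\geq3$ and irreducible $\bV$, the group $H^1(\cM_h,\bV)$ has dimension at most one \cite[\S5]{Hai}, so it is even. For $h=2$, recall that $\cM_2$ is the complement in $\mathcal A_2$ of the divisor of products, and that $H^1(\mathcal A_2,\bV)=0$ \cite{Rag}. So $H^1(\cM_2,\bV)$ embeds in $H^0(\cM_{1,1}\times\cM_{1,1},\bV)(-1)$, which is even.

(2) This follows from the Eichler--Shimura isomorphism, since there are no cusp forms of weight $14$.

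(3) Let $IC$ be the intermediate extension of $\bV$ to $\Mb_h$, with $\bV$ in degree $0$. Then $H^2(\Mb_h,IC)$ is pure of weight $w+2$. For a stratum $e:Z\to\Mb_h$ of codimension $c>0$, the complex $e^!IC$ lies in degrees $>c$. Its cohomology sheaves are subquotients of sums of twists of the limit of $\bV$, so their graded pieces are symplectic.

Let $U$ be the locus of curves with at most one node. The cokernel of $H^2(\Mb_h,IC)\to H^2(U,IC)$ embeds in a sum of groups $H^0$ on strata of codimension $2$, so it is even. Next consider the exact sequence
\[
H^2(U,IC)\to H^2(\cM_h,\bV)\to\bigoplus_{Z}H^1(Z,\bV_Z)(-1)\xrightarrow{\ G\ }H^3(U,IC).
\]
Here $Z$ runs over the strata of codimension one, and $\bV_Z$ denotes the coinvariants of the local monodromy. By (1), odd weights occur in the third term only for $Z=\cM_{1,1}\times\cM_{h-1,1}$, and only in summands $H^1(\cM_{1,1},\bV')\otimes H^0(\cM_{h-1,1},\Q)$. The local system $\bV$ extends across this stratum, so $G$ followed by restriction to $Z$ is multiplication by the Euler class $-\psi_*-\psi_\bullet$. This is injective on the summands in question, because $\psi_\bullet\neq0$ in $H^2(\cM_{h-1,1})$. Hence $\ker G$ is even, and all odd weights come from $H^2(\Mb_h,IC)$.
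\end{proof}

\begin{lem}\label{sign}
For $g\geq2$, the sign representation does not occur in $H^{15}(\Mb_{g,14})$.
\end{lem}
\begin{proof}
Put $(s_0,s_2,s_4,s_{11},s_{13})=(0,1,2,10,11)$. For these five values of $j$, a nonzero class in any $H^j(\Mb_{h,n})$ is alternating in at most $s_j+1$ markings. Indeed, given a decorated stratum class of codimension $c$ and $c+2$ markings, two of the markings are undecorated and lie on the same vertex. Antisymmetrization therefore kills the class. This handles $j\leq4$ by (H1), and the cases $j=11,13$ follow from (H2) and (H4).

Suppose in addition that the class is alternating in $S$ and vanishes on $D_{\{a,*\}}$ for all $a\in S$, where $*$ is another marking. Then $|S|\leq s_j$. To see this, pull the class back by adding a marking $a_0$, and antisymmetrize over $S\sqcup a_0$. The result restricts to a nonzero multiple of the original class on $D_{\{a_0,*\}}$.

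Let $|A|=14$. By (H5), it suffices to show that for every stable $(h,B)$, no nonzero $\alpha\in H^{13,2}(\Mb_{h,A\sqcup B})$ is alternating in $A$. We use induction on $\dim\Mb_{h,B}$. There is nothing to prove for $h=0$. For $h=1$, (H3) shows that $\alpha$ is a sum of Gysin images of classes in $H^{13}\otimes H^0$ and $H^{11}\otimes H^2$. Antisymmetrization over $A$ kills these, since $12+1=11+2<14$.

Let $h\geq2$, and let $q:\Mb_{h,A\sqcup B}\to\Mb_{h,B}$ be the forgetful map. Its fiber $F$ over a smooth curve $C$ is an iterated blow-up of $C^A$, and $H^*(F)$ is generated by $H^*(C^A)$ and the boundary divisors \cite{FM,Li}. Take a nonzero monomial of degree $b$ involving $r$ divisors. The divisors cut $A$ into at most $r+1$ parts, and at most $b-2r$ markings carry a class of positive degree on $C$. So the alternating part of $H^b(F)$ vanishes for $b\leq12$. By Harer's computation of the virtual cohomological dimension \cite{Har}, $H^a_c(\cM_{h,B},-)$ vanishes on local systems for $a\leq2$. Hence $H^{15}_c(q^{-1}\cM_{h,B})$ has no alternating part. By purity \cite[\S8.2]{Del}, $\alpha$ is nonzero on the normalization of some divisor lying over the boundary of $\Mb_{h,B}$.

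By induction this divisor is separating. So for some stable splitting of $(h,B)$, some even $j$, and some $S\subset A$, the K\"unneth component
\[
\alpha_S\in H^{j}(\Mb_{h_1,S\sqcup B_1\sqcup*})\otimes H^{15-j}(\Mb_{h_2,(A-S)\sqcup B_2\sqcup\bullet})
\]
is nonzero. Here $j\leq4$ by (H2). Fix the other data and take $S$ minimal. For $a\in S$, the restriction of $\alpha_S$ to $D_{\{a,*\}}$ equals that of $\alpha_{S-a}=0$ to $D_{\{a,\bullet\}}$. Hence $|S|\leq s_j$. If $j=0$ then $S$ is empty, which contradicts the induction hypothesis. Otherwise $14\leq s_j+s_{15-j}+1=13$, which is absurd.
\end{proof}

\section{Stratification relative to rational tails}\label{strat}

\begin{prop}\label{vanish}
Let $g\geq1$.
\begin{enumerate}
\item $r_j(M^g)\leq j+1$ for all $j$.
\item For odd $j$ we have $r_j(M^1)\leq j$, and $r_j(M^g)\leq j-1$ if $g\geq2$.
\item For $g\geq3$, the space $\sT_0(M^g)$ vanishes in weight $15$ and degree $14$.
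\end{enumerate}
\end{prop}

We first treat a single curve. Let $Y$ be a smooth connected curve with a base point $y$. Let $\Delta\subset Y^m$ be the union of the diagonals, and let $\Delta'$ be the union of $\Delta$ with the locus where some coordinate equals $y$.

\begin{lem}\label{fiber}
We have $H^b(Y^m,\Delta')=0$ for $b<m$, and $H^b(Y^m,\Delta)=0$ for $b<m-1$. If $Y$ has at most one puncture, then $H^{m-1}(Y^m,\Delta)$ has weights $\leq m-1$, and its graded piece of weight $m-1$ embeds in $\Sym^{m-1}H^1(Y)\otimes\mathrm{sgn}_m$.
\end{lem}
\begin{proof}
If $Y$ is compact, then $Y^m-\Delta'$ is smooth and affine of dimension $m$, which gives the first claim. Otherwise $(Y,y)$ is homotopy equivalent to a wedge of circles, and for a wedge of circles the complement of $\Delta'$ is a disjoint union of open $m$-cells. The second claim follows, because $H^*(\Delta',\Delta)$ is a sum of $m$ copies of $H^*(Y^{m-1},\Delta')$.

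If $Y$ has at most one puncture, its cohomology is pure. By Mayer--Vietoris, $H^b(\Delta)$ has weights $\leq b$. This gives the bound on weights, and it embeds the top graded piece in the space of classes $\alpha\in H^{m-1}(Y^m)$ that vanish on every diagonal.

Let $f(1)=2$ and $f(a)=1$ for $a\geq2$. Let $f_S:[m]\to[m]$ agree with $f$ on $S$ and with the identity elsewhere. Every K\"unneth monomial of degree $m-1$ has a factor in $H^0(Y)$, so the terms of $\sum_S(-1)^{|S|}(f_S)_*$ cancel in pairs on it. Only the bijections $f_S$ act nontrivially on $\alpha$, and these arise for $S=\emptyset$ and $S=\{1,2\}$. So $\alpha$ is skew under $(12)$, and likewise under every transposition. The alternating part of $H^{m-1}(Y^m)$ is $\Sym^{m-1}H^1(Y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
Let $D=\bigcup_SD_S\subset\Mb_{g,n}$. This is a normal crossings divisor with smooth components, whose $p$-fold intersections are indexed by forests with $p$ vertices. The bar complex $M^g\circ B\cH$ is the complex formed by the homology of these intersections and the pushforward maps. It is dual to the first page of the weight spectral sequence of the pair. Therefore
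\begin{equation}\label{weight}
\sT_p(M^g)_j(n)^*\cong\gr^W_jH^{j+p}(\Mb_{g,n},D).
\end{equation}

For a stable graph $\Gamma$, let $Z_\Gamma$ be the locus of curves which have dual graph $\Gamma$ after all nodes cutting off a genus zero subcurve are smoothed. Its codimension is the number $e$ of internal edges of $\Gamma$. Locally, $Z_\Gamma$ and $D$ are defined by disjoint sets of coordinates. So there is a Gysin spectral sequence converging to $H^b(\Mb_{g,n},D)$, with terms
\[
H^{b-2e}(Z_\Gamma,Z_\Gamma\cap D)(-e).
\]

Suppose that the vertex $v$ has genus $g_v$, with $m_v$ internal half-edges and $n_v$ markings. The pair above is a finite quotient of a product of pairs, one for each vertex. Contracting the rational tails is proper and is an isomorphism away from $D$, so it does not change relative cohomology. After this contraction, the factor at $v$ is a bundle over $\cM_{g_v,m_v}$ with fiber $(Y^{n_v},\Delta)$, where $Y$ has genus $g_v$ and $m_v$ punctures. When $(g_v,m_v)$ is $(0,2)$ or $(1,0)$, we use one marking as a base point and get instead a bundle over $\cM_{g_v,m_v+1}$ with fiber $(Y^{n_v-1},\Delta')$. No other unstable type occurs.

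In all cases the cohomology of the fiber has symplectic graded pieces, and it vanishes below degree $n_v-1$ by Lemma \ref{fiber}. Let $a$ be the total degree on the base in the Leray spectral sequences. A nonzero contribution to $H^b(\Mb_{g,n},D)$ then satisfies
\begin{equation}\label{ineq}
b\ \geq\ 2e+a+\sum_v(n_v-1)\ =\ n-1+e+h^1(\Gamma)+a.
\end{equation}
With \eqref{weight}, this proves (1). By Lemma \ref{local}(1), a contribution of odd weight has $a\geq1$, and it has $a\geq2$ if $e=0$ and $g\geq2$. This proves (2).

For (3), take $n=14$ and $b=15$. By \eqref{ineq}, there are two kinds of contribution of odd weight. In both, the fiber degree at each vertex is exactly $n_v-1$.

The first kind has $e=1$, $h^1(\Gamma)=0$ and $a=1$. One vertex has genus $1$ and carries the $H^1$. Let it have $n_1$ markings, and let the other vertex have $n_2$. By Lemmas \ref{local}(2) and \ref{fiber}, the odd weights are at most $2+n_1+(n_2-1)=15$. Equality requires an invariant in $\Sym^{n_2-1}\bH$, so $n_2=1$. It then requires an odd weight in $H^1(\cM_{1,1},\Sym^{12}\bH)$, and there is none.

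The second kind has $e=0$ and $a=2$. By Lemma \ref{local}(3), weight $15$ comes only from the weight $13$ piece of $H^{13}(Y^{14},\Delta)$, which is alternating by Lemma \ref{fiber}. So $\sT_0(M^g)_{15}(14)$ is a multiple of the sign representation. It is a quotient of $H_{15}(\Mb_{g,14})$, so it vanishes by Lemma \ref{sign}.
\end{proof}

\section{Bounding Syzygies}\label{syz}

To get the exact constant for $g\geq2$, we need one computation in weight $4$.

\begin{lem}\label{FMlem}
For $g\geq2$ there is an $\cH$ submodule $N\subset M^g$ with $N_0=M^g_0$, $\reg N_2\leq3$ and $\reg N_4\leq5$.
\end{lem}
\begin{proof}
Let $C$ be a smooth projective curve of genus $g$, and let $Y$ be $C$ minus a point. The Fulton--MacPherson space $C[A]$ is the fiber of $\Mb_{g,A}\to\Mb_g$ over $C$. Let $Y[A]\subset C[A]$ be the preimage of $Y^A$. Attaching rational tails preserves these spaces, so the images $N(A)$ of $H_*(Y[A])$ in $M^g(A)$ form a submodule. The dual of $N_j(A)$ is the image $R^j(A)$ of $H^j(\Mb_{g,A})$ in $H^j(Y[A])$.

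The blow-up formula \cite{FM,Li} gives
\begin{align*}
H^2(Y[A])&=H^2(Y^A)\oplus\bigoplus_{|S|\geq3}\Q D_S,\\
H^4(Y[A])&=H^4(Y^A)\oplus\bigoplus_{|S|\geq3}H^2(Y^{A/S})D_S\oplus\bigoplus_{|S|\geq4}\Q D_S^2\oplus\bigoplus_{\{S,T\}}\Q D_SD_T.
\end{align*}
Here $A/S$ is $A$ with $S$ collapsed to a point. In the last sum, $S$ and $T$ have size $\geq3$, and they are either disjoint, or nested with sizes differing by at least $2$.

The same formulas hold for $C$. Classes from $\Mb_{g,A}$ are monodromy invariant, so their components are invariant under $\mathrm{Sp}(H^1(C))$. The invariants in $H^2(Y^B)$ have as a basis the diagonals $\Delta_{ab}$. The invariants in $H^4(Y^B)$ have as a basis the products $\Delta_{ab}\Delta_{cd}$ over disjoint pairs; these are independent because $g\geq2$. For $|S|\geq2$, let $x_S=\sum_{T\supset S}D_T$ be the pullback of $D_S$ from $Y[S]$. Since $\Delta_{ab}=x_{\{a,b\}}$, all of the invariants are polynomials in the $D_S$, and so they lie in $R^*(A)$. Thus the $x_S$ form a basis of $R^2(A)$, their products span $R^4(A)$, and
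\begin{equation}\label{count}
\begin{split}
\dim R^4(A)={}&\#\big\{\{S,T\}: S\cap T=\emptyset,\ |S|,|T|\geq2\big\}\\
&+\#\big\{T\subset U:\ |T|\geq3,\ |U|\geq4\big\}.
\end{split}
\end{equation}
We have $f_*x_S=x_{f(S)}$, read as zero if $|f(S)|=1$ because $H^2(Y)=0$. So $N_2\cong(\one_{\geq2})^\sharp$, and $\reg N_2\leq3$.

For $\beta\in H^2(\Mb_{0,U\sqcup*})$, let $D_U\beta$ denote its Gysin image from $D_U$. Let $L(A)\subset R^4(A)$ be the span of these classes. It contains $D_SD_T$ for $T\subsetneq S$. It also contains $D_S^2$, because $x_{\{a,b\}}D_S=0$ for $a,b\in S$. Hence it contains $x_Sx_T$ whenever $S$ meets $T$.

The pullback of $D_U\beta$ from $Y[U]$ to $Y[A]$ is $D_U\beta$ plus classes $D_{U'}\beta'$ with $U'\supsetneq U$. So these pullbacks span $L(A)$. They vanish for $|U|\leq3$, since then $H^4(Y[U])=0$. By transversality, the maps $\beta\mapsto D_U\beta\in H^4(Y[U])$ commute with $f_*$. It follows that $L$ is preserved by the $f_*$, and is a quotient of the dual of $((\cH_2)_{\geq4})^\sharp$. The products $x_Sx_T$ with $S,T$ disjoint exhibit $R^4/L$ as a quotient of the dual of $(\Sym^2\one_{\geq2})^\sharp$.

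By \eqref{count} and Proposition \ref{low}(1), both quotient maps are isomorphisms. The modules $(\cH_2)_{\geq4}$ and $\Sym^2\one_{\geq2}$ have regularity $\leq4$. So $\reg N_4\leq5$ by Lemma \ref{induce}.
\end{proof}

\begin{prop}\label{regularity}
For even $i$ we have $\reg M^g_i\leq d(g,i)$. For odd $i$ we have
\[
\reg M^1_i\leq11+\tfrac32(i-11),\qquad \reg M^g_i\leq12+\tfrac32(i-13)\quad(g\geq2).
\]
\end{prop}
\begin{proof}
The odd case follows from (H2) and Propositions \ref{change}(2) and \ref{vanish}(2). The case $g=0$ follows from Proposition \ref{change}(1) and Lemma \ref{shift}.

Let $g\geq1$ and let $i$ be even. We have $M^g/M^g_{>0}=\Com$, and so there is an exact sequence
\[
\sT_{p+1}(\Com)\to\sT_p(M^g_{>0})\to\sT_p(M^g).
\]
Write $r_j=r_j(M^g_{>0})$. Lemma \ref{com} and Proposition \ref{vanish}(1) give $r_j\leq j+2$. By Propositions \ref{change}(3) and \ref{low}, we have $r_2\leq3$ for $g=1$ and $r_2=2$ for $g\geq2$.

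For $g\geq2$ we claim that $r_4\leq5$. The first map above factors through $\sT_p(N_{>0})$, with $N$ as in Lemma \ref{FMlem}. Proposition \ref{change}(3) gives $r_4(N_{>0})\leq5$. Since $r_4(M^g)\leq5$, the claim follows.

Thus for all even $j\geq2$, the number $r_j-\frac32j$ is at most $0$ if $g=1$, and at most $-1$ if $g\geq2$. Now apply Proposition \ref{change}(2) to $M^g_{>0}$.
\end{proof}

\section{Bounding Generators in odd degree}\label{odd}

For odd $i$, the bound of Proposition \ref{regularity} can exceed $d(g,i)$ by $2$. In this section we close this gap for $t_0$.

Let $\pi^!:H_j(\Mb_{h,A})\to H_{j+2}(\Mb_{h,A\sqcup\bullet})$ be Poincar\'e dual to pullback along the forgetful map. The universal curve over a boundary divisor is the union of the universal curves of its two sides. So, writing $\circ$ for gluing,
\begin{equation}\label{leibniz}
\pi^!(u\circ v)=(\pi^!u)\circ v+u\circ(\pi^!v),\qquad\pi^!\mu_r=\mu_{r+1}.
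\end{equation}

For $\omega\in H_{11}(\Mb_{1,11})$, we write $\omega(x,y)$ to display the last two markings. By (H2), $H_{11}(\Mb_{1,12})$ has no nonzero vector that is symmetric in three markings. Therefore
\begin{equation}\label{three}
\omega(a,bc)+\omega(b,ca)+\omega(c,ab)=0.
\end{equation}
We will also use the \emph{braid lemma}: an expression in three labels which is skew in the first two and symmetric in the last two is zero.

\begin{lem}\label{thirteen}
We have $t_0(M^1_{13})\leq12$.
\end{lem}
\begin{proof}
By Proposition \ref{regularity}, only the degrees $13$ and $14$ need attention.

In degree $13$, Poincar\'e duality and (H4) show that $H_{13}(\Mb_{1,13})$ is spanned by decomposables and classes $\omega(w,(a,b,c))$. Apply $\pi^!$ to \eqref{three} and call the new marking $w$. By \eqref{leibniz},
\[
\omega(a,(b,c,w))+\omega(b,(c,a,w))+\omega(c,(a,b,w))\equiv0.
\]
So any three of the four classes of this shape sum to a decomposable, and all four are decomposable.

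In degree $14$, the space $\sT_0(M^1)_{13}$ vanishes by Proposition \ref{vanish}(2). So every class is congruent to a sum of classes obtained by inserting $\mu_3$ in an element of $M^1_{11}(12)$. Since $t_0(M^1_{11})\leq11$, it suffices to treat $\omega(x,w(a,b,c))$. Modulo decomposables, this is skew in $x,w$ by \eqref{three} and symmetric in $w,a$ by \eqref{wdvv}. The braid lemma applies.
\end{proof}

\begin{lem}\label{fifteen}
We have $t_0(M^2_{15})\leq14$, and $t_0(M^g_{15})\leq13$ for $g\geq3$.
\end{lem}
\begin{proof}
Put $h=g-1$. We work in $M^g_{15}(n)$, where $n\geq15$ if $h=1$ and $n\geq14$ if $h\geq2$. By Proposition \ref{vanish}, the space $\sT_0(M^g)_{15}(n)$ vanishes. So we must show that inserting $\mu_3$ in a class of $M^g_{13}(n-2)$ gives a decomposable class.

Let $E=\Sigma M^1_{11}$ and $E'=\Sigma M^1_{13}$. By Lemma \ref{shift}, $t_0(E)\leq11$ and $t_0(E')\leq12$. An element of $E$ or $E'$ can be substituted for a marking of another class, by gluing at $*$. For example, if $\eps\in E$, then $w\eps\in E$ and $(\eps,a,b)\in E'$. For $u\in H_*(\Mb_{h,T\sqcup\bullet})$ we write $u(\eps)$ for the substitution at $\bullet$. We record two sources of decomposable classes in degree $n$.

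(A) \emph{If $u$ has weight $2$ and $\eta\in E'$, then $u(\eta)\equiv0$.} Express $u$ in terms of generators of $M^h_2$. Modulo decomposables this moves markings onto $\eta$, and it reduces us to $|T|\leq2$ if $h=1$ and to $|T|\leq1$ if $h\geq2$. Then $\eta$ has degree at least $13$, so it is decomposable.

(B) \emph{If $u\in M^h_2$ is decomposable and $\eps\in E$, then $(\pi^!u)(\eps)\equiv0$.} Indeed, \eqref{leibniz} gives $\pi^!(u'\circ ab)=(\pi^!u')\circ ab+u'\circ(\bullet,a,b)$, and (A) applies to the second term.

Let $[\eps|T]\in M^g_{13}$ correspond to $\eps\otimes1\in E(S)\otimes\one(T)$ under Proposition \ref{low}(4). For $u\in H_2(\Mb_{h,T\sqcup\bullet})$ we have
\begin{equation}\label{bracket}
u(\eps)=-\langle\psi_\bullet,u\rangle[\eps|T]+\sum_{\emptyset\neq R\subset T}\langle D_{R\sqcup\bullet},u\rangle[R\eps|T-R],
\end{equation}
where $R\eps$ is the product of $\eps$ with the markings in $R$. To check this, pair both sides with the Gysin classes of (H4). Such a class has a component in $H^{11}\otimes H^2$ only when its genus one side contains the curve carrying $\eps$. The two curves are then either equal, which gives the excess term, or differ by a rational bridge marked by $R$.

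By (H1), the divisor classes in \eqref{bracket} are independent. So $[\eps|T]=u(\eps)$ for a suitable $u$. By (A), inserting $\mu_3$ to the left of the bar therefore gives a decomposable class. Inserting it to the right does too if $|T|\geq3$. If $|T|=1$, the left entry has degree $\geq11$, and it is congruent to a sum of products $w\eps$ because $t_0(M^1_{11})\leq11$. Put $\tau=(a,b,c)$. It remains to treat
\[
X=[\eps|w\tau],\qquad Y_w=[w\eps|\tau],\qquad\eps\in E(n-4).
\]
Modulo decomposables, $X$ is symmetric in $w,a,b,c$. Define $Y_a,Y_b,Y_c$ by permuting these four letters.

Let $\tr$ denote insertion in the point class of $\Mb_{h,1}$, and let $\gamma\in H_2(\Mb_{h,\{\bullet,z\}})$ be $\pi^!$ of the point class. By \eqref{bracket},
\begin{align*}
\gamma(\eps)&=(1-2h)[\eps|z]+[z\eps|\emptyset],\\
\tr(\eps,w,z)&=-[\eps|wz]+[w\eps|z]+[z\eps|w]-[wz\eps|\emptyset].
\end{align*}
We deduce three congruences:
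\begin{align*}
\tr(\eps,w,\tau)&\equiv Y_w-X,\\
\tr\big(w(\eps,a,b,c)\big)&\equiv2hX-Y_w,\\
\tr(w\eps,a,b,c)&\equiv(2h-1)Y_w.
\end{align*}
The first comes from putting $z=\tau$. For the second, apply (B) to $u=\tr(w\tau)$, which is decomposable because $t_0(M^h_2)\leq3$, and expand by \eqref{leibniz}. For the third, when $h\geq2$, apply (B) in the same way to $u=\tr\tau$ and the element $w\eps$. When $h=1$, the element $w\eps$ has degree $\geq12$, so both sides are decomposable.

Now apply $\tr$ to the WDVV relation
\[
\sum_{S_1\sqcup S_2=\{c,w\}}((a,b,S_1),\eps,S_2)=\sum_{S_1\sqcup S_2=\{c,w\}}((a,\eps,S_1),b,S_2).
\]
On the left, the term with $S_1=\emptyset$ is decomposable. The term with $S_2=\emptyset$ vanishes, because $\tr(z\eps)\in M^g_{11}=0$. On the right, the terms with $|S_1|=1$ are decomposable by (A). We are left with
\[
(Y_w-X)+(Y_c-X)\equiv(2h-1)Y_a+(2hX-Y_b),
\]
that is,
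\[
(2h+2)X\equiv Y_w+Y_a+Y_b+Y_c-2hY_a.
\]
Permuting the letters shows that the four classes $Y$ are congruent. If $n\geq15$ they are decomposable, since $w\eps$ is. If $n=14$, write $\eps=\omega(x,*)$. Modulo decomposables, $Y_w$ is skew in $x,w$ by \eqref{three}, and we have just shown that it is symmetric in $w,a$. So $Y_w\equiv0$ by the braid lemma. In both cases it follows that $X\equiv0$.
\end{proof}

\begin{prop}\label{oddgen}
For odd $i$ we have $t_0(M^g_i)\leq d(g,i)$.
\end{prop}
\begin{proof}
Let $j=11$ if $g=1$ and $j=13$ if $g\geq2$. Put $c=d(g,j+2)$, so that $d(g,j+2+2k)=c+3k$ for $k\geq0$. Proposition \ref{regularity} gives $t_0(M^g_j)\leq d(g,j)\leq c-1$.

The operad $\cH$ is generated by the $\mu_r$. Hence the $\cH$ module $\bigoplus_{k\geq0}M^g_{j+2+2k}$ is generated by the following classes:
\begin{itemize}
\item generators of $M^g_{j+2}$, which have degree $\leq c$ by Lemmas \ref{thirteen} and \ref{fifteen};
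\item lifts of $\sT_0(M^g)_{j+2+2k}$ for $k\geq1$, which have degree $\leq c+1+2k$ by Proposition \ref{vanish}(2);
\item classes obtained by inserting $\mu_{k+3}$, for $k\geq1$, at the marking $*$ of a generator of $\Sigma M^g_j$. These have weight $j+2+2k$ and degree $\leq c+2+k$.
\end{itemize}
So every generator of weight $j+2+2k$ has degree $\leq c+3k$. The claim follows from Proposition \ref{change}(2).
\end{proof}

\section{Proof of Sharpness}\label{sharp}

We begin with the syzygies of a single moving tail.

\begin{lem}\label{tail}
For every $p$ there is a cycle in $K_p(\cH_2)$ of degree $p+3$ which has $\mu_3$ as a coefficient.
\end{lem}
\begin{proof}
The dual of $\one^\sharp(A)$ is $\Q[x_a:a\in A]/(x_a^2-x_a)$, with $f_*x_a=x_{f(a)}$. By Proposition \ref{low}(1), $\cH_2\subset\one^\sharp$ is the annihilator of the polynomials of degree $\leq2$. Let $Q\subset\one^\sharp$ be the $(-1)$-eigenspace of the involution $x_a\mapsto1-x_a$, and put $J=Q\cap\cH_2$.

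As a summand of $\one^\sharp\cong\one\otimes\one$, the module $Q$ has regularity $\leq2$. The anti-invariant polynomials of degree $\leq2$ have as a basis the elements $1-2x_a$. So $Q/J\cong V^\sharp$, where $V$ is $\Q$ in degree $1$. Hence $\reg(Q/J)\leq2$ and $\reg J\leq3$. Also $\dim J(n)=2^{n-1}-n$ for $n\geq 1$, so Lemma \ref{basic}(4) gives $t_p(J)=p+3$. Thus $K_p(J)\subset K_p(\cH_2)$ contains a nonzero cycle of degree $p+3$. Its coefficients lie in $\cH_2(3)=\Q\mu_3$.
\end{proof}

\begin{defn}
Let $i>0$. We call $(g,i,m)$ \emph{good} if for every $p$ there is a cycle in $K_p(\Sigma M^g_i)$ with a coefficient $\eps\in\Sigma M^g_i(m)$ such that $\pi_*\eps$ is indecomposable.
\end{defn}

If $(g,i,m)$ is good, then $t_p(M^g_i)\geq m+p$ for all $p$, by (K1).

\begin{lem}\label{good}
The triples $(0,2k,3k+1)$ and $(1,2k,3k)$ are good for $k\geq1$, and so is $(1,11,11)$.
\end{lem}
\begin{proof}
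We use Witten's $3$-spin class; see \cite{PPZ}. It is a cohomological field theory $W$ on a space with basis $e_0,e_1$. The vector $e_0$ is the unit, the bases $(e_0,e_1)$ and $(e_1,e_0)$ are dual, and
\[
e_1\cdot e_1=0,\qquad\int_{\Mb_{0,4}}W_{0,4}(e_1,e_1,e_1,e_1)=\tfrac13.
\]
By the splitting axiom, $W_{g,n}(e_1,\dots,e_1)$ vanishes on each $D_{\{a,b\}}$. So it kills all decomposables.

Let $\tau_1,\dots,\tau_k$ be copies of $\mu_3$ on disjoint sets of markings. For $g=0$, put $\eps=w\tau_1\cdots\tau_k$. For $g=1$, let $\eps$ be obtained by inserting $\tau_1\cdots\tau_k$ at the marking $z$ of the point class of $\Mb_{1,\{z,*\}}$. The splitting and unit axioms show that $W_{g,n}(e_1,\dots,e_1)$ takes the value $3^{-k}$ on $\pi_*\eps$ for $g=0$, and the value $2\cdot3^{-k}$ for $g=1$. So $\pi_*\eps$ is indecomposable. Replacing $\tau_1$ by the cycle of Lemma \ref{tail} gives the required cycle, by (K2).

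For the last triple, (H2), Lemma \ref{basic}(4) and Proposition \ref{regularity} give $t_p(M^1_{11})=11+p$. By Lemma \ref{shift}, some cycle of degree $11+p$ in $K_p(\Sigma M^1_{11})$ has nonzero image under $\pi_*$. The coefficients of the image lie in $M^1_{11}(11)$, where every nonzero element is indecomposable.
\end{proof}

\begin{lem}\label{product}
Suppose that $(g_1,i_1,m_1)$ is good, and that $M^{g_2}_{i_2}$ has an indecomposable element $u$ of degree $m_2$, where $(g_2,i_2)\neq(0,0)$. Then for all $p$,
\[
t_p\big(M^{g_1+g_2}_{i_1+i_2+2}\big)\geq m_1+m_2+p.
\]
\end{lem}
\begin{proof}
Let $\iota:\Mb_{g_1,m_1+1}\times\Mb_{g_2,m_2+1}\to\Mb_{g_1+g_2,m_1+m_2}$ be the gluing map. It is an embedding, since both sides carry markings. By (K1) and (K2), it suffices to show that $\iota_*(\eps\otimes\pi^!u)$ is indecomposable whenever $\pi_*\eps$ is.

Choose cohomology classes $\beta_1,\beta_2$ that kill decomposables and take the value $1$ on $\pi_*\eps$ and on $u$ respectively. Put $\alpha=\iota_*(\pi^*\beta_1\otimes\pi^*\beta_2)$. If $a$ and $b$ lie on different sides, then $D_{\{a,b\}}$ misses the image of $\iota$. If they lie on the same side, then $D_{\{a,b\}}$ meets it transversely, in a locus where one factor $\pi^*\beta_l$ vanishes. (A side of genus zero has at least four markings.) So $\alpha$ kills decomposables. The normal bundle of $\iota$ has class $-\psi_*-\psi_\bullet$, and therefore
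\[
\langle\alpha,\iota_*(\eps\otimes\pi^!u)\rangle=\pm\langle\psi_\bullet\pi^*\beta_2,\pi^!u\rangle=\pm(2g_2-2+m_2)\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds are Propositions \ref{regularity} and \ref{oddgen}. The case $i=2$, $g\geq2$ is Proposition \ref{low}(3). In the other cases we must show that $t_p\geq d+p$ for all $p$.

Let $i=2k$. For $g\leq1$, use Lemma \ref{good}. For $g\geq2$ and $k\geq2$, apply Lemma \ref{product} to the triple $(0,2k-2,3k-2)$ and the point class in $M^g_0(1)$.

The case $i=11$ is also in Lemma \ref{good}. Let $i=13+2k$ with $k\geq0$ and $(g,k)\neq(1,0)$. Apply Lemma \ref{product} to the triple $(1,11,11)$ and an indecomposable of top degree in $M^{g-1}_{2k}$. This degree is $1$ for $k=0$, and it is $d(g-1,2k)$ for $k\geq1$ by the even case. Adding $11$ gives $d(g,i)$.

Finally consider $M^1_{13}$. By Poincar\'e duality and (H2), it vanishes below degree $12$ and is nonzero in degree $12$. Its dimension is $O(n^{10}2^n)$ by (H4). So Lemma \ref{basic}(4) applies with $m=12$.
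\end{proof}

\begin{proof}[Proof of Theorem \ref{concrete}]
The kernel of the restriction map is dual to $\Tor_0(M^g_i)(n)$, so this is Theorem \ref{main}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
The functor $\Ind_N\Res_N$ is right exact and fixes $P_m$ for $m\leq N$. Every module in its image has a presentation by sums of such $P_m$. Hence $N(g,i)=\max(t_0(M^g_i),t_1(M^g_i))$, and Theorem \ref{main} applies.
\end{proof}

\section{Further Questions}\label{questions}

\subsection{Syzygies in odd degree}
For odd $i$ and $p\geq1$, we have not determined $t_p(M^g_i)$ in general. Proposition \ref{regularity} shows that it equals $d(g,i)+p$ for $i=11$, and for $i=13$ with $g\geq2$. It also shows that the excess over $d(g,i)+p$ is at most $1$ for $g=2$. Which of the values $0,1,2$ does the excess take in the remaining cases? Is $N(g,i)=d(g,i)+1$ for all odd $i$?

\subsection{Other coefficients}
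The identification \eqref{weight} depends on the degeneration of the weight spectral sequence, and so on rational coefficients. Is the regularity of $n\mapsto H_i(\Mb_{g,n},\mathbb F_\ell)$ bounded by a linear function of $i$?

\end{document}
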